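\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dG}{d_\Gamma}

\title[Sharp restriction bounds for the free resolvent]{Sharp restriction bounds for the free resolvent and resonances of rough barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp high energy $L^2$ bounds, with no logarithmic loss, for the free resolvent restricted to a finite union of $C^{1,\alpha}$ or convex hypersurfaces in $\R^d$. The convex hypersurfaces need not be differentiable. This confirms two predictions of Galkowski and Smith. We deduce resonance free regions for potentials $V\otimes\delta_\Gamma$ that are optimal up to an additive constant when $d\ge3$, and we obtain the optimal leading term for all $C^1$ hypersurfaces. For Lipschitz hypersurfaces the sharp bound fails in every dimension $d\ge 3$.
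\end{abstract}

\maketitle

\section{Introduction}

A thin barrier reflects part of an incoming wave and lets the rest through, so a region enclosed by such a barrier slowly loses energy. Quantum corrals are a standard example, and are modeled by a delta function potential on a hypersurface (see \cite{GS}, \cite{Galk} and the references there). The rate of loss is governed by scattering resonances. In this paper we determine how close to the real axis these resonances can lie, under weak assumptions on the barrier.

Let $d\ge 2$, and let $\Gamma\subset\R^d$ be a finite union of compact subsets of Lipschitz graphs, with surface measure $\delta_\Gamma$ and diameter $\dG>0$. Given a bounded self-adjoint operator $V$ on $L^2(\Gamma)$, we consider
$$
-\Delta_{V,\Gamma}=-\Delta+V\otimes\delta_\Gamma\,,\qquad (V\otimes\delta_\Gamma)u=(Vu|_\Gamma)\,\delta_\Gamma\,.
$$
Its resonances are the poles of the meromorphic continuation of $(-\Delta_{V,\Gamma}-\lambda^2)^{-1}$ from $\Im\lambda\gg0$. When $d$ is even we work on the part $-\pi\le\arg\lambda\le2\pi$ of the logarithmic cover.

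We build $\Gamma$ from four kinds of pieces. A \emph{$C^1$ piece} is a compact subset of an embedded $C^1$ hypersurface. It is a \emph{Dini piece} if the unit normal locally has a modulus of continuity $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$; this includes $C^{1,\alpha}$ for every $\alpha>0$. A \emph{convex piece} is a compact subset $\Sigma$ of the boundary of a convex body. It is \emph{uniformly convex} if there are $c>0$ and a choice of outer unit normals $\nu(x)$ with
\begin{equation}\label{eq:uc}
\nu(x)\cdot(y-x)\le-c\,|y-x|^2\,,\qquad x,y\in\Sigma\,.
\end{equation}
Convex and uniformly convex pieces may have corners, and different pieces may meet in any way.

\begin{theorem}\label{thm:res}
Let $V$ be a bounded self-adjoint operator on $L^2(\Gamma)$. The resonances of $-\Delta_{V,\Gamma}$ with $|\Re\lambda|$ sufficiently large satisfy the following bounds.
\begin{itemize}
\item[(a)] If $\Gamma$ is a finite union of Dini pieces and convex pieces, then
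$$
\Im\lambda\le-\tfrac12\,\dG^{-1}\bigl(\log|\Re\lambda|+\log\log|\Re\lambda|\bigr)+C\,.
$$
\item[(b)] If $\Gamma$ is a finite union of uniformly convex pieces, then
$$
\Im\lambda\le-\tfrac23\,\dG^{-1}\log|\Re\lambda|+C\,.
$$
\item[(c)] If $\Gamma$ is a finite union of $C^1$ pieces and convex pieces, then for each $\e>0$
$$
\Im\lambda\le-\bigl(\tfrac12\,\dG^{-1}-\e\bigr)\log|\Re\lambda|+C_\e\,.
$$
\item[(d)] If $\Gamma$ is the whole boundary of a convex body and contains no segment of length $\dG/2$, then
$$
\Im\lambda\le-\dG^{-1}\log|\Re\lambda|+C\,.
$$
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Galkowski and Smith \cite[Theorem 1]{GS} proved the bound in (c) for $C^{1,1}$ pieces, and the same bound with $\frac23$ in place of $\frac12$ for strictly convex $C^{2,1}$ pieces.
\item For smooth, strictly convex boundaries, Galkowski \cite{Galk} describes the resonance free region in terms of the billiard flow. Part (d) requires neither smoothness nor curvature. It is attained by the unit sphere in $\R^3$ with $V=1$, whose radial resonances solve $e^{2i\lambda}=1-2i\lambda$.
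\end{itemize}

\medskip

Let $R_0(\lambda)$ be the continuation of $(-\Delta-\lambda^2)^{-1}$ from $\Im\lambda>0$, let $\gamma$ be the trace on $\Gamma$, and let $G(\lambda)=\gamma R_0(\lambda)\gamma^*$ be the single layer operator on $L^2(\Gamma)$. As in \cite{GS}, the resonance free regions come from bounds on its norm. We write $\la s\ra=(2+|s|^2)^{1/2}$ and $s_-=\max(0,-s)$.

\begin{theorem}\label{thm:G}
Under the respective hypotheses {\rm(a)--(d)} of Theorem \ref{thm:res}, for $|\lambda|\ge1$,
\begin{align}
\|G(\lambda)\|&\le C\,|\lambda|^{-\frac12}\la\Im\lambda\ra^{-\frac12}\,e^{\dG(\Im\lambda)_-}\,,\label{eq:Ga}\\
\|G(\lambda)\|&\le C\,|\lambda|^{-\frac23}\,e^{\dG(\Im\lambda)_-}\,,\label{eq:Gb}\\
\|G(\lambda)\|&\le C_\e\bigl(|\lambda|\la\Im\lambda\ra\bigr)^{-\frac12+\e}\,e^{\dG(\Im\lambda)_-}\,,\label{eq:Gc}\\
\|G(\lambda)\|&\le C\,|\lambda|^{-\frac12}\,e^{\frac12\dG(\Im\lambda)_-}+C\,|\lambda|^{-1}\,e^{\dG(\Im\lambda)_-}\,.\label{eq:Gd}
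\end{align}
\end{theorem}

On the real axis, the bounds of \cite[Theorem 2]{GS} are $|\lambda|^{-1/2}\log\la\lambda\ra$ for $C^{1,1}$ pieces and $|\lambda|^{-2/3}\log\la\lambda\ra$ for strictly convex $C^{2,1}$ pieces. They come from eigenfunction restriction estimates of the kind proved in \cite{Tat}, \cite{BGT} and \cite{Blair}. Galkowski and Smith removed the logarithm from the first bound when $d=2$. They predicted that it can always be removed, and that $C^{1,1}$ regularity suffices for the exponent $\frac23$. Both predictions follow from Theorem \ref{thm:G}.

The powers $\frac12$ and $\frac23$ are optimal; see \cite{GS} and the appendix to \cite{HT}. The logarithm was removed in \cite{Galk} for the boundary of a smooth, strictly convex domain, by means of the Melrose--Taylor parametrix. For general smooth boundaries it remains in the later works \cite{GSp} and \cite{GMS}. Below $C^{1,1}$ regularity, the fractal restriction theorem of Du and Zhang \cite{DZ}, combined with \cite[Lemma 4.1]{GS}, gives the power $|\lambda|^{-1/d+\e}$.

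Our next result shows that the regions in (a) and (b) cannot be enlarged, except by changing $C$. In particular the constant $\frac12$ in (c) is optimal.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$. There are a union $\Gamma$ of two compact subsets of hyperplanes, a bounded operator $V\ge0$, and resonances $\lambda_k$ of $-\Delta_{V,\Gamma}$ with $\Re\lambda_k\to\infty$, such that
$$
\Im\lambda_k=-\tfrac12\,\dG^{-1}\bigl(\log\Re\lambda_k+\log\log\Re\lambda_k\bigr)+O(1)\,.
$$
There is a similar example, with $\Gamma$ a union of two compact subsets of elliptic paraboloids, in which $\Im\lambda_k=-\frac23\,\dG^{-1}\log\Re\lambda_k+O(1)$.
\end{theorem}

In the plane, the proof in \cite[Section 3]{GS} gives the bound $|\lambda|^{-1/2}$ on the real axis for every Lipschitz $\Gamma$. This does not extend to higher dimensions, and for $d\ge4$ even the bound with one logarithm fails.

\begin{theorem}\label{thm:lip}
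Let $d\ge3$. There are a compact Lipschitz graph $\Gamma\subset\R^d$, a constant $c>0$, and real numbers $\lambda_m\to\infty$ such that
$$
\|G(\lambda_m)\|\ge c\,\lambda_m^{-\frac12}\,(\log\lambda_m)^{d-2}\,.
$$
\end{theorem}

Two endpoint questions remain open for $d\ge 3$. We do not know whether the $\e$ in \eqref{eq:Gc} is needed for $C^1$ pieces, or whether \eqref{eq:Gc} holds for all Lipschitz graphs.

The paper is organized as follows. Section \ref{sec:prelim} collects facts about the Green's function and spectral projections. Sections \ref{sec:C1} and \ref{sec:convex} prove \eqref{eq:Ga}--\eqref{eq:Gc} for $\Im\lambda\ge1$, treating $C^1$ and convex pieces by different methods. Section \ref{sec:lower} completes the proof of Theorem \ref{thm:G} by comparing $G(-\lambda)$ with $G(\lambda)$. Theorems \ref{thm:res} and \ref{thm:sharp} are proved in Section \ref{sec:res}, and Theorem \ref{thm:lip} in Section \ref{sec:lip}.

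\section{Preliminaries}\label{sec:prelim}

\subsection{Traces and resonances}
On a Lipschitz graph we have
\begin{equation}\label{eq:trace}
\|\gamma u\|^2\le C\,\|u\|_{L^2}\|\nabla u\|_{L^2}\,,
\end{equation}
with $C$ depending only on the Lipschitz constant. The operator $-\Delta_{V,\Gamma}$ is defined by its quadratic form on $H^1(\R^d)$. The family $G(\lambda)$ is holomorphic and compact, and $\lambda\ne0$ is a resonance exactly when $I+VG(\lambda)$ has nontrivial kernel. These facts are proved in \cite[Sections 2 and 6]{GS}, by arguments that apply unchanged to Lipschitz graphs.

If $\Gamma$ is a finite union of pieces $\Sigma_i$ with traces $\gamma_i$, then by passing to disjoint subsets we see that $\|G(\lambda)\|\le\sum_{i,j}\|\gamma_iR_0(\lambda)\gamma_j^*\|$.

\subsection{The Green's function}
Let $G_0(\lambda,x-y)$ be the kernel of $R_0(\lambda)$. We use three standard consequences of its expression by Hankel functions; see \cite[Section 2.2]{GS}.

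First, for $z$ in a compact subset of $\R^d\setminus\{0\}$, $|\lambda|\ge1$ and $|\arg\lambda|\le\frac\pi2$,
\begin{equation}\label{eq:asymp}
G_0(\lambda,z)=c_d\,\lambda^{\frac{d-3}2}|z|^{\frac{1-d}2}e^{i\lambda|z|}\bigl(1+O(|\lambda|^{-1})\bigr)\,,\qquad c_d\neq0\,,
\end{equation}
and the error term obeys the same bound after differentiation in $z$. Second, for $\mu>0$ and $k\in\mathbb Z$,
\begin{equation}\label{eq:rays}
G_0(e^{i\pi}\mu,z)=\overline{G_0(\mu,z)}\,,\qquad
G_0(e^{ik\pi}\mu,z)=(1-k)\,G_0(\mu,z)+k\,\overline{G_0(\mu,z)}\quad(d\text{ even}).
\end{equation}
For odd $d$ the kernel is entire in $\lambda$. Third, the pointwise bounds on $G_0$ and the Schur test show that $\lambda G(\lambda)\to0$ as $\lambda\to0$, and that
\begin{equation}\label{eq:crude}
\|\lambda\, G(\lambda)\|\le C\,\la\lambda\ra^{d}\,e^{\dG(\Im\lambda)_-}\,,\qquad-\pi\le\arg\lambda\le2\pi\,.
\end{equation}

\subsection{Spectral projections}
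For a bounded interval $I\subset\R$ let $\Pi_I=\mathbf 1_I(-\Delta)$. We will verify the condition
\begin{equation}\label{eq:H}
\|\gamma\,\Pi_I\|^2_{L^2(\R^d)\to L^2(\Gamma)}\le C\,|I|^{1-\sigma}\qquad\text{whenever }|I|\ge1\,.
\end{equation}
It is preserved under finite unions, so it can be checked one piece at a time.

\begin{lemma}\label{lem:H}
If \eqref{eq:H} holds with $0<\sigma<1$, then $\|G(\lambda)\|\le C\,(|\lambda|\Im\lambda)^{-\sigma}$ for $\Im\lambda\ge1$.
\end{lemma}
\begin{proof}
Put $\delta=|\lambda|\Im\lambda$ and $I_j=\{s:|s-\Re(\lambda^2)|\le2^j\delta\}$. For $s\ge0$ we have $|s-\lambda^2|=|\sqrt s-\lambda|\,|\sqrt s+\lambda|\ge\delta$, and therefore
$|s-\lambda^2|^{-1}\le\sum_{j\ge0}2^{1-j}\delta^{-1}\mathbf 1_{I_j}(s)$.
By Plancherel and Cauchy--Schwarz,
$\|G(\lambda)\|\le\sum_{j\ge0}2^{1-j}\delta^{-1}\|\gamma\,\Pi_{I_j}\|^2\le C\delta^{-\sigma}$.
\end{proof}

We estimate spectral projections through the Schr\"odinger group, as in Kato's theory of smooth operators \cite{Kato}. If $E\in I$ and $\delta=|I|$, then the positive function
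$$
\delta\int e^{-\delta|t|}e^{it(E-s)}\,dt=\frac{2\delta^2}{\delta^2+(s-E)^2}
$$
is at least $1$ on $I$. Hence any bounded operator $A$ from $L^2(\R^d)$ to a Hilbert space satisfies
\begin{equation}\label{eq:kato}
\|A\,\Pi_I\|^2\le|I|\int e^{-|I||t|}\,\|Ae^{it\Delta}A^*\|\,dt\,.
\end{equation}

\section{Estimates for $C^1$ Hypersurfaces}\label{sec:C1}

In this section we prove \eqref{eq:H} with $\sigma=\frac12$ for Dini pieces, and with any $\sigma<\frac12$ for $C^1$ pieces. The proof in \cite{GS} rests on a fixed time estimate for the wave group restricted to $\Gamma$. We use the Schr\"odinger group instead, because its phase is bilinear up to harmless terms.

Let $n=d-1$. After a subdivision, a rigid motion and a cutoff, the piece lies over the unit ball in the graph of a function $F\in C^1(\R^n)$ that is supported in that ball and has $|\nabla F|\le\frac12$. Let $\omega$ be the modulus of continuity of $\nabla F$. It satisfies the Dini condition when the piece is Dini.

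\begin{lemma}\label{lem:osc}
For $\mu\ge1$ let $Tf(x)=\int e^{i\mu(x\cdot y+F(x)F(y))}f(y)\,dy$. If $f$ is supported in a ball of radius $1$, then
$$
\|Tf\|^2_{L^2(\R^n)}\le C\,\mu^{-n}\exp\Bigl(C\int_{1/\mu}^1\omega(s)\,\frac{ds}s\Bigr)\|f\|^2_{L^2(\R^n)}\,.
$$
\end{lemma}
\begin{proof}
Let $N(s)$ be the supremum of $\|Tf\|^2/\|f\|^2$ over all $f$ supported in some ball of radius $s$. Using Cauchy--Schwarz for $|x|\le1$ and Plancherel for $|x|>1$, we get $N(s)\le C(s^n+\mu^{-n})$. By subdividing the ball we get $N(s)\le CN(s/4)$. We will derive an integral inequality for $N$ on $[1/\mu,1]$.

We begin with a commutator estimate. Let $1/\mu\le s\le1$, and let $f,g$ be supported in $B(z,s)$. For a real function $h$ put
$$
J_h(f,g)=T(hf)\,\overline{Tg}-Tf\,\overline{T(hg)}\,.
$$
This vanishes when $h$ is constant, and
\begin{equation}\label{eq:J}
\|J_h\|_{L^1}\le2\,N(s)\,\|h\|_{L^\infty(B(z,s))}\|f\|\,\|g\|\,.
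\end{equation}
Let $\eta(y)=(y-z)/s$ and $J_\eta=(J_{\eta_1},\dots,J_{\eta_n})$. We claim that
\begin{equation}\label{eq:comm}
\Bigl|\int J_\eta\,dx\Bigr|\le C\,\Omega(s)\,N(s)\,\|f\|\,\|g\|\,,\qquad \Omega(s)=\omega(s)+\omega\bigl(1/(\mu s)\bigr)\,.
\end{equation}
To see this, put $b=\nabla F(z)$ and write $F=F(z)+s\,b\cdot\eta+s\,h$, so that $|h|\le\omega(s)$ on $B(z,s)$. Let $a(x)$ be a mollification of $\nabla F$ at scale $\ell=1/(\mu s)$, so that
$$
|a|\le\tfrac12\,,\qquad|a-\nabla F|\le\omega(\ell)\,,\qquad|\nabla a|\le C\,\omega(\ell)/\ell\,.
$$
Differentiation under the integral gives $\nabla(Tf\,\overline{Tg})=i\mu\,(sJ_\eta+J_F\nabla F)$, that is,
$$
(I+ab^{\mathsf T})J_\eta=-i\ell\,\nabla(Tf\,\overline{Tg})-(b\cdot J_\eta)(\nabla F-a)-J_h\nabla F\,.
$$
Since $\|ab^{\mathsf T}\|\le\frac14$, the matrix $(I+ab^{\mathsf T})^{-1}$ is bounded and has gradient $O(\omega(\ell)/\ell)$. Multiply by this matrix and integrate in $x$. In the first term on the right we integrate by parts, which is allowed since $Tf\,\overline{Tg}\in W^{1,1}$. To the other two we apply \eqref{eq:J}. This proves \eqref{eq:comm}.

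Now fix a real $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|_{L^2}=1$ that equals a positive constant on $B(0,\frac12)$. Write $\chi_{s,z}(y)=s^{-n/2}\chi((y-z)/s)$, and for compactly supported $f$ put
$$
E(s)=\int\|T(\chi_{s,z}f)\|^2\,dz\,.
$$
With $k(v)=\int\chi(v+w)\chi(w)\,dw$ we have $\int\chi_{s,z}(y)\chi_{s,z}(y')\,dz=k((y-y')/s)$, and
$$
s\,\partial_s\Bigl[k\Bigl(\frac{y-y'}s\Bigr)\Bigr]=-\sum_j\int\bigl(\eta_j(y)-\eta_j(y')\bigr)\,(\partial_j\chi)_{s,z}(y)\,\chi_{s,z}(y')\,dz\,.
$$
Expanding the square in $E$, we obtain
$$
sE'(s)=-\sum_j\iint J_{\eta_j}\bigl((\partial_j\chi)_{s,z}f,\;\chi_{s,z}f\bigr)\,dx\,dz\,.
$$
By \eqref{eq:comm} and Cauchy--Schwarz in $z$, it follows that $|sE'(s)|\le C\,\Omega(s)N(s)\|f\|^2$. At the smallest scale, $E(1/\mu)\le N(1/\mu)\|f\|^2\le C\mu^{-n}\|f\|^2$.

If $f$ is supported in $B(z_0,s/4)$, then $\chi_{s,z}f=\chi(0)s^{-n/2}f$ for $|z-z_0|<s/4$, and so $\|Tf\|^2\le CE(s)$. Consequently
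$$
N(s)\le CN(s/4)\le C\mu^{-n}+C\int_{1/\mu}^s\Omega(t)\,N(t)\,\frac{dt}t\,.
$$
The lemma follows from Gronwall's inequality, since $\int_{1/\mu}^1\Omega(t)\,dt/t=2\int_{1/\mu}^1\omega(t)\,dt/t$.
\end{proof}

To deduce \eqref{eq:H}, let $K_t$ be the operator on the piece with kernel $(4\pi it)^{-d/2}e^{i|x-y|^2/4t}$. In graph coordinates, up to bounded factors in $x$ and in $y$ and a complex conjugation, $K_t$ is a restriction of $|t|^{-d/2}T$ with $\mu=1/(2|t|)$. The exponential in Lemma \ref{lem:osc} is bounded in the Dini case. In the $C^1$ case it is $O(\mu^\e)$ for every $\e>0$, because $\omega(s)\to0$ as $s\to 0$. Using the trivial bound $C|t|^{-d/2}$ for $|t|\ge\frac12$, we get
$$
\|K_t\|\le C\,|t|^{\sigma-1}\,,\qquad t\ne0\,,
$$
with $\sigma=\frac12$, respectively any $\sigma\in(0,\frac12)$.

For $\tau>0$, the kernel of $e^{(2\tau+it)\Delta}$ is an average of translates of the kernel of $e^{it\Delta}$. A translation only multiplies the latter by unimodular functions of $x$ and of $y$. Thus $\|\gamma e^{(2\tau+it)\Delta}\gamma^*\|\le\|K_t\|$. Applying \eqref{eq:kato} to $A=\gamma e^{\tau\Delta}$ and letting $\tau\to0$ gives \eqref{eq:H}.

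\section{Estimates for Convex Hypersurfaces}\label{sec:convex}

Here the role of regularity is played by the fact that a ray leaving a convex body never returns. As in the smooth theory \cite{Tat}, \cite{BGT}, we decompose a wave according to its angle of incidence. We then separate outgoing from incoming parts, in the spirit of Enss \cite{Enss}.

Let $c$ be the constant in \eqref{eq:uc}, with $c=0$ for a general convex piece. For a unit vector $e$, the points of the piece at which \eqref{eq:uc} holds for some outer unit normal within distance $\frac12$ of $e$ form a compact set. Finitely many such sets cover the piece. We may therefore assume that $\Sigma$ is compact and carries unit vectors $\nu(x)$ with
\begin{equation}\label{eq:Sigma}
\nu(x)\cdot(y-x)\le-\kappa\,|y-x|^2\,,\qquad\nu(x)\cdot\nu(y)\ge\tfrac12\,,\qquad x,y\in\Sigma\,,
\end{equation}
for some $\kappa\ge0$. Dilation by $\mu$ replaces $\kappa$ by $\kappa/\mu$.

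Let $\nu=\nu(x_0)$ be any one of these vectors. By \eqref{eq:Sigma}, every chord of $\Sigma$ makes an angle of at least $\pi/6$ with $\pm\nu$. So $\Sigma$ lies in a graph over $\nu^\perp$ with Lipschitz constant $\sqrt3$, and
\begin{equation}\label{eq:fub}
\int_\Sigma\int_\R h(x+s\nu)\,ds\,dS(x)\le2\int_{\R^d}h\,,\qquad h\ge0\,.
\end{equation}

\subsection{Reduction to sampling operators}
We work at frequencies in the annulus $\mathcal A=\{\frac12\le|\xi|\le2\}$, and fix $M\ge3\sqrt d$. In this subsection and the next, constants depend only on $d$ and $M$.

Choose $0\le\phi\in C_c^\infty(B(0,\frac18))$ whose translates by a lattice $\mathcal L$ sum to $1$. For $r\ge1$ a power of $2$, let $\Xi_r$ be the set of $\eta\in r^{-1}\mathcal L$ for which $B_\eta=B(\eta,\frac1{8r})$ meets $\mathcal A$. For $\eta\in\Xi_r$ put
$$
P_\eta=\phi\bigl(r(D-\eta)\bigr)\,,\qquad \mathcal C_\eta=\{2t\eta+z\,:\,t\ge Mr^2,\ |z|\le t/r\}\,,
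$$
where $D=-i\nabla$. Note that $\mathcal C_\eta+\mathcal C_\eta\subset\mathcal C_\eta$.

A \emph{sampling operator of scale $r$} is a map $A:L^2(\R^d)\to\ell^2$ of the form
$$
Au=(A_\eta u)_{\eta\in\Xi_r}\,,\qquad A_\eta u=\bigl(r^{\frac{d-1}2}P_\eta u(x)\bigr)_{x\in S_\eta}\,,
$$
where each $S_\eta\subset\R^d$ is a finite set with at most $3^d$ points in any ball of radius $r$. We call $A$ \emph{acausal} if $x-y\notin\mathcal C_\eta$ for all $\eta$ and all $x,y\in S_\eta$. The kernel of $P_\eta$ decays rapidly at scale $r$, so $\|A_\eta u\|^2\le Cr^{-1}\|\mathbf 1_{B_\eta}(D)u\|^2$. The balls $B_\eta$ have bounded overlap, and hence
\begin{equation}\label{eq:Anorm}
\|A\|^2\le C\,r^{-1}\,.
\end{equation}

\begin{lemma}\label{lem:sample}
Let $\gamma$ be the trace on a set $\Sigma$ satisfying \eqref{eq:Sigma}, and let $r_0\ge4$ be a power of $2$. Let $T$ be a bounded operator into $L^2(\R^d)$ such that the Fourier transforms of all functions in its range vanish outside $U\subset\mathcal A$. Then
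$$
\|\gamma T\|\le C\sum_{r=1,2,4,\dots,r_0}\ \sup_A\|AT\|\,,
$$
where $A$ runs over the acausal sampling operators of scale $r$ when $r<r_0$, and over all sampling operators of scale $r_0$ when $r=r_0$. In addition:
\begin{itemize}
\item[(i)] if $M\kappa r_0^3>16$, only acausal operators are needed for $r=r_0$;
\item[(ii)] if $r_0|\nu(x)\cdot\xi|\ge4$ for all $x\in\Sigma$ and $\xi\in U$, the term $r=r_0$ can be omitted.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\psi\in C_c^\infty((-4,4))$ equal to $1$ on $[-3,3]$. For each half-open dyadic cube $Q$ of side $r\in[1,r_0]$ that meets $\Sigma$, choose $x_Q\in\Sigma\cap Q$ and put $\psi_Q(\xi)=\psi(r\,\nu(x_Q)\cdot\xi)$. Let $\widehat Q$ be the parent of $Q$. Set $m_Q=\psi_Q-\psi_{\widehat Q}$ if $r<r_0$, and $m_Q=\psi_Q$ if $r=r_0$. Let $u$ be in the range of $T$. Since $\psi_Q=1$ on $\mathcal A$ when $r=1$, telescoping gives
$$
u=\sum_r\ \sum_{Q\text{ of side }r}\mathbf 1_Q\,m_Q(D)u\qquad\text{on }\Sigma\,.
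$$
In case (ii) the terms with $r=r_0$ vanish.

Fix $r$. Let $\Xi(Q)$ be the set of $\eta\in\Xi_r$ such that $m_Q$ does not vanish identically on $B_\eta$, and let $w_Q=\sum_{\eta\in\Xi(Q)}P_\eta u$. Then $m_Q(D)u=m_Q(D)w_Q$. Choose a weight $W(z)$ comparable to $\la z\ra^{-d-1}$ with compactly supported Fourier transform. For instance, take $W=\la\cdot\ra^{-d-1}*|\theta|^2$ with $0\neq\hat\theta\in C_c^\infty$. We have
$$
\psi_Q(D)w(x)=\int\check\psi(s)\,w\bigl(x-rs\,\nu(x_Q)\bigr)\,ds\,,
$$
and similarly for $\widehat Q$. Cauchy--Schwarz and \eqref{eq:fub} give the first inequality in
\begin{align*}
\int_{\Sigma\cap Q}|m_Q(D)u|^2\,dS&\le C\,r^{d-1}\int|w_Q(x_Q+rz)|^2\,W(z)\,dz\\
&\le C\,r^{d-1}\sum_{\eta\in\Xi(Q)}\int|P_\eta u(x_Q+rz)|^2\,W(z)\,dz\,.
\end{align*}
The second holds because the cross terms with $|\eta-\eta'|\ge C/r$ integrate to zero. Summing over $Q$ yields $C\int\|A^zu\|^2W(z)\,dz$, where $A^z$ is the sampling operator with $S_\eta=\{x_Q+rz:\eta\in\Xi(Q)\}$.

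It remains to split $A^z$ into two acausal operators, when $r<r_0$ and in case (i). For this it is enough to show that, for $\eta\in\Xi(Q)$, one of the two sets $x_Q\pm\mathcal C_\eta$ misses $\Sigma$. We then sort the pairs $(Q,\eta)$ by this sign.

Let $r<r_0$. At some $\xi\in B_\eta$ the numbers $\psi_Q(\xi)$ and $\psi_{\widehat Q}(\xi)$ are not both $1$. So there is $y\in\{x_Q,x_{\widehat Q}\}$ with $|\nu(y)\cdot\xi|>\frac3{2r}$, and hence a sign with $\pm\nu(y)\cdot\eta\ge1/r$. If $x=x_Q\pm(2t\eta+z)\in x_Q\pm\mathcal C_\eta$, then
$$
\nu(y)\cdot(x-y)\ge t/r-2\sqrt d\,r>0\,,
$$
and therefore $x\notin\Sigma$.

Let $r=r_0$ in case (i), and choose the sign so that $\pm\nu(x_Q)\cdot\eta\ge0$. A point $x$ as above has $|x-x_Q|\ge t/4$, since $|\eta|\ge\frac14$ and $r\ge4$. If $x\in\Sigma$, then \eqref{eq:Sigma} gives $-t/r\le-\kappa t^2/16$. As $t\ge Mr^2$, this contradicts $M\kappa r^3>16$.
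\end{proof}

\subsection{Bounds for acausal operators}
Below, $A$ and $A'$ are sampling operators of scales $r\le r'$, and primed objects refer to the scale $r'$.

\begin{lemma}\label{lem:prop}
Fix $\eta\in\Xi_r$ and a sign. Suppose that $\pm(x-y)\notin\mathcal C_\eta$ for all $x\in S_\eta$ and all sample points $y$ of $A'$. Then
$$
\int_{\pm t\ge Mr'^2}\|A_\eta\, e^{it\Delta}A'^*\|\,dt\le C\,(rr')^{\frac12}\,.
$$
\end{lemma}
\begin{proof}
The matrix entry in row $x$ and column $(\eta',y)$ is
$$
(rr')^{\frac{d-1}2}(2\pi)^{-d}\int e^{i(x-y)\cdot\xi-it|\xi|^2}\,\phi\bigl(r(\xi-\eta)\bigr)\,\phi\bigl(r'(\xi-\eta')\bigr)\,d\xi\,.
$$
It vanishes for all but $O((r'/r)^d)$ values of $\eta'$. By hypothesis, $L=|x-y-2t\eta|$ exceeds $|t|/r$, and so $|2t(\xi-\eta)|\le L/4$ on $B_\eta$. In the variable $r'(\xi-\eta')$ the amplitude has bounded derivatives, the gradient of the phase is comparable to $L/r'$, and its Hessian is $O(L/r')$. Also $L/r'\ge|t|/(rr')\ge1$. After $2d+2$ integrations by parts, the entry is bounded by
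$$
C\,(rr')^{\frac{d-1}2}\,r'^{-d}\,\bigl(rr'/|t|\bigr)^{d+1}\la L/r'\ra^{-d-1}\,.
$$
The last factor sums to $O((r'/r)^d)$ over the nonzero entries of any row or column. The Schur test gives
$$
\|A_\eta\, e^{it\Delta}A'^*\|\le C\,(rr')^{\frac{d-1}2}\,r^{-d}\,\bigl(rr'/|t|\bigr)^{d+1}\,.
$$
The integral of this over $|t|\ge r'^2$ is $C(rr')^{1/2}(r/r')^{d/2}$.
\end{proof}

Suppose that $A$ is acausal. Then Lemma \ref{lem:prop} applies with $A'=A_\eta$ and either sign. Together with \eqref{eq:Anorm} it gives $\int\|A_\eta e^{it\Delta}A_\eta^*\|\,dt\le Cr$. Using \eqref{eq:kato} and the bounded overlap of the $B_\eta$, we conclude that
\begin{equation}\label{eq:API}
\|A\,\Pi_I\|^2\le C\,r\,|I|\qquad\text{for every interval }I\,.
\end{equation}
Thus the spectral measure of $A^*v$ has density at most $Cr\|v\|^2$. If $A'$ is also acausal, Cauchy--Schwarz gives, for bounded $m$,
\begin{equation}\label{eq:AmA}
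\|A\,m(-\Delta)A'^*\|\le C\,(rr')^{\frac12}\,\|m\|_{L^1(\R)}\,.
\end{equation}
Applied directly to the resolvent, \eqref{eq:AmA} would lose the logarithm of the distance to the spectrum. The next lemma avoids that loss. It assumes no relation between the sample points of $A$ and those of $A'$, which is what allows different pieces of $\Gamma$ to be in arbitrary position.

\begin{lemma}\label{lem:ARA}
If $A$ and $A'$ are acausal and $\zeta\in\mathbb C\setminus[0,\infty)$, then
$$
\|A(-\Delta-\zeta)^{-1}A'^*\|\le C\,(rr')^{\frac12}\log(2r'/r)\,.
$$
\end{lemma}
\begin{proof}
Let $\zeta=E+i\e$ with $\e>0$. The case $\e<0$ is the same with time reversed, and $\e=0$ follows by continuity. The block $A_\eta$ interacts only with those $\eta'$ for which $B'_{\eta'}$ meets $B_\eta$, and each $\eta'$ occurs for boundedly many $\eta$. So it suffices to prove the bound for a single block $A_\eta$.

For bounded $h$ let $U[h]=\int h(t)\,e^{itE-\e|t|}\,e^{it\Delta}\,dt$, so that $(-\Delta-\zeta)^{-1}=iU[\mathbf 1_{t>0}]$. Then $U[h]=m(-\Delta)$, where $m$ is a translate of the convolution of $\hat h$ with a Poisson kernel. By \eqref{eq:AmA},
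\begin{equation}\label{eq:Uh}
\|A_\eta U[h]A'^*\|\le C\,(rr')^{\frac12}\qquad\text{if }h=1\text{ or }h(t)=\theta(t/\tau)\,,
\end{equation}
for a fixed $\theta\in C_c^\infty(\R)$, uniformly in $\tau>0$ and $\zeta$.

Let $\chi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. Let $\tau=2^Krr'$, with $K$ the least integer for which $\tau\ge Mr'^2$, and put $h_\pm=\mathbf 1_{\pm t>0}\,(1-\chi(t/\tau))$. Then $\mathbf 1_{t>0}-h_+$ is the sum of $\mathbf 1_{t>0}\,\chi(t/rr')$ and $K$ dilates of a fixed test function. By \eqref{eq:Anorm}, the first term contributes at most $C\,rr'(rr')^{-1/2}$. By \eqref{eq:Uh}, the others contribute at most $CK(rr')^{1/2}$, and $K\le C\log(2r'/r)$.

To treat $h_+$, split $A'=A'_+\oplus A'_-$, where $A'_+$ uses the sample points $y$ such that $x-y\notin\mathcal C_\eta$ for all $x\in S_\eta$. Lemma \ref{lem:prop} bounds $A_\eta U[h_+](A_+')^*$ by $C(rr')^{1/2}$.

If $y$ is a sample point of $A'_-$, then $x_1-y\in\mathcal C_\eta$ for some $x_1\in S_\eta$. It follows that $y-x\notin\mathcal C_\eta$ for all $x\in S_\eta$, since otherwise $x_1-x\in\mathcal C_\eta$. So Lemma \ref{lem:prop} bounds $A_\eta U[h_-](A_-')^*$. Finally $h_+=1-\chi(t/\tau)-h_-$, and \eqref{eq:Uh} applies to the first two terms.
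\end{proof}

\subsection{Bounds in the upper half plane}
We first prove \eqref{eq:H} with $\sigma=\frac12$ for a set $\Sigma$ as in \eqref{eq:Sigma}. If $\sup I\le100|I|$, this follows from \eqref{eq:trace}. Otherwise we use that the inequality $\|\gamma\Pi_I\|^2\le C|I|^{1/2}$ is invariant under dilations, and rescale so that $\sup I=1$ and $|I|<\frac1{100}$. Apply Lemma \ref{lem:sample} to $T=\Pi_I$ with $r_0$ comparable to $|I|^{-1/2}$. By \eqref{eq:API} and \eqref{eq:Anorm},
$$
\|\gamma\,\Pi_I\|\le C\sum_{r<r_0}(r|I|)^{\frac12}+C\,r_0^{-\frac12}\le C\,|I|^{\frac14}\,.
$$
Combined with Section \ref{sec:C1} and Lemma \ref{lem:H}, this proves \eqref{eq:Ga} and \eqref{eq:Gc} for $\Im\lambda\ge1$.

Next let $\Sigma_1,\Sigma_2$ satisfy \eqref{eq:Sigma} with $\kappa=c>0$, and let $\Im\lambda\ge1$. Put $\mu=|\lambda|$, $\zeta=\lambda^2/\mu^2$ and $R=(-\Delta-\zeta)^{-1}$. If $\tilde\gamma_i$ is the trace on $\mu\Sigma_i$, then
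$$
\|\gamma_1R_0(\lambda)\gamma_2^*\|=\mu^{-1}\|\tilde\gamma_1R\,\tilde\gamma_2^*\|\,.
$$
Let $\Pi=\mathbf 1_{\mathcal A}(D)$. Since $|\zeta|=1$, the operator $(1-\Pi)R$ is uniformly bounded from $H^{-1}$ to $H^1$. It therefore contributes $O(1)$ when placed between two traces, or between two sampling operators.

Take $M\ge1/c$, and let $r_0$ be the least power of $2$ with $r_0\ge4\mu^{1/3}$. Then case (i) of Lemma \ref{lem:sample} holds for both sets $\mu\Sigma_i$. We apply that lemma to $T=\Pi R\,\tilde\gamma_2^*$, and then to $T=\Pi R^*A^*$. By Lemma \ref{lem:ARA}, taking adjoints when $r>r'$,
$$
\|\tilde\gamma_1\Pi R\,\tilde\gamma_2^*\|\le C\sum_{r,r'\le r_0}\sup_{A,A'}\|A\,\Pi R\,A'^*\|
\le C\sum_{r,r'\le r_0}(rr')^{\frac12}\bigl(1+|\log(r/r')|\bigr)\le C\,r_0\,.
$$
Since $r_0/\mu\le C\mu^{-2/3}$, this proves \eqref{eq:Gb} for $\Im\lambda\ge1$.

\subsection{Long chords}
The following lemma will be used for \eqref{eq:Gd}.

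\begin{lemma}\label{lem:chord}
Under hypothesis {\rm(d)}, $\Gamma$ is a finite union of convex pieces $\Sigma_i$ such that, for each pair $i,j$, either $\Sigma_i\cup\Sigma_j$ has diameter at most $\dG/2$, or
$$
\|\gamma_iR_0(\mu)\gamma_j^*\|\le C\mu^{-1}\,,\qquad\mu\ge1\,.
$$
\end{lemma}
\begin{proof}
If $x,y\in\Gamma$ and $\nu\cdot(x-y)=0$ for an outer normal $\nu$ at $x$, then the segment $[x,y]$ lies in $\Gamma$. By compactness there is $c\in(0,1)$ such that $\nu\cdot(x-y)\ge c|x-y|$ for every outer unit normal $\nu$ at $x$, whenever $|x-y|\ge(1-c)\dG/2$. Cover $\Gamma$ by pieces that satisfy \eqref{eq:Sigma} and have diameter much smaller than $c\,\dG$.

Suppose that $|x_0-y_0|>\dG/2$ for some $x_0\in\Sigma_i$ and $y_0\in\Sigma_j$. Let $e$ be the unit vector in the direction of $x_0-y_0$, and let $U=B(e,c/4)$. The directions of all vectors in $\Sigma_i-\Sigma_j$ lie in $B(e,c/8)$, and $|\nu(x)\cdot\xi|\ge c/2$ for $x\in\Sigma_i\cup\Sigma_j$ and $\xi\in U$. We apply Lemma \ref{lem:sample}(ii) and \eqref{eq:API} to the dilated pieces, with $T=\mathbf 1_U(D)\Pi_I$ and $r_0$ independent of $\mu$. After undoing the dilation we get
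\begin{equation}\label{eq:transv}
\bigl\|\gamma_k\,\mathbf 1_{\mu U}(D)\,\mathbf 1_{[\rho,\rho+1]}(|D|)\bigr\|\le C\,,\qquad\rho\ge0\,,\quad k=i,j\,.
\end{equation}

Choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near $\Sigma_i-\Sigma_j$ and supported where $z/|z|\in B(e,c/6)$. Then $\gamma_iR_0(\mu)\gamma_j^*=\gamma_i\,m(D)\gamma_j^*$, where $m$ is the Fourier transform of $\chi\, G_0(\mu,\cdot)$. By \eqref{eq:asymp}, $m(\xi)$ is an oscillatory integral with phase $\mu|z|-z\cdot\xi$.

For $\xi\notin\mu U$ the phase is nonstationary, and $|m(\xi)|\le C(\mu+|\xi|)^{-3}$. This part contributes $O(\mu^{-1})$ by \eqref{eq:trace}. For $\xi\in\mu U$, stationary phase in $z/|z|$ followed by integration by parts in $|z|$ gives $|m(\xi)|\le C\mu^{-1}\la|\xi|-\mu\ra^{-2}$. This part contributes $O(\mu^{-1})$ by \eqref{eq:transv}.
\end{proof}

\section{Continuation to the Lower Half Plane}\label{sec:lower}

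In \cite[Section 5]{GS}, bounds on the real axis are extended downward by the Phragm\'en--Lindel\"of theorem. We apply that theorem to a quotient, as in the theory of Hermite--Biehler functions, and thereby keep the factor $\la\Im\lambda\ra^{-1/2}$.

\begin{lemma}\label{lem:reflect}
Let $\Gamma$ be any finite union of compact subsets of Lipschitz graphs. For $\lambda\neq0$ with $0\le\arg\lambda\le\pi$,
$$
\|G(e^{\pm i\pi}\lambda)\|\le6\,e^{\dG\Im\lambda}\,\|G(\lambda)\|\,.
$$
\end{lemma}
\begin{proof}
Fix $f\in L^2(\Gamma)$ and put $q(\lambda)=\lambda\,\la G(\lambda)f,f\ra$. For $s\ge0$ and $\Im\lambda>0$,
$$
\Im\frac{\lambda}{s-\lambda^2}=\frac{(s+|\lambda|^2)\Im\lambda}{|s-\lambda^2|^2}>0\,.
$$
Hence $\Im q\ge0$ in the closed upper half plane, and there $|q+i\e|\ge\max(\e,|q|)$ for $\e>0$. By \eqref{eq:crude}, the function
$$
H(\lambda)=\frac{e^{i\dG\lambda}\,q(e^{\pm i\pi}\lambda)}{q(\lambda)+i\e}
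$$
is holomorphic in the upper half plane, continuous up to the boundary, and polynomially bounded. By \eqref{eq:rays} we have $|H|\le3$ on the real axis, and so $|H|\le3$ throughout. Letting $\e\to0$ gives
$$
|\la G(e^{\pm i\pi}\lambda)f,f\ra|\le3\,e^{\dG\Im\lambda}\,\|G(\lambda)\|\,\|f\|^2\,.
$$
The lemma follows, since the norm of an operator is at most twice its numerical radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
We have proved \eqref{eq:Ga}--\eqref{eq:Gc} for $\Im\lambda\ge1$, and Lemma \ref{lem:reflect} extends them to $\Im\lambda\le-1$. Let $\sigma$ be $\frac12$, $\frac23$ or $\frac12-\e$, according to the case. Consider the half strips $\{\pm\Re\lambda\ge1,\ |\Im\lambda|\le1\}$ about the rays $\arg\lambda=0$ and $\arg\lambda=\pi$. The function $\lambda^\sigma G(\lambda)$ is bounded on their boundaries and polynomially bounded inside, so it is bounded on them. The estimates thus hold for all $|\lambda|\ge1$ in the closed upper half plane. A second use of Lemma \ref{lem:reflect} gives the full range.

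For \eqref{eq:Gd} we use the pieces of Lemma \ref{lem:chord}. If $\Sigma_i\cup\Sigma_j$ has diameter at most $\dG/2$, we apply \eqref{eq:Ga} to this union and obtain the first term in \eqref{eq:Gd}. Otherwise, by \eqref{eq:rays} and \eqref{eq:crude}, $\lambda\,\gamma_iR_0(\lambda)\gamma_j^*$ is bounded on the rays $\arg\lambda=-\pi,0,\pi,2\pi$. We apply the Phragm\'en--Lindel\"of theorem between consecutive rays, after multiplying by $e^{-i\dG\lambda}$ where $\Im\lambda<0$. This gives the second term.
\end{proof}

\section{Resonance Free Regions and Their Optimality}\label{sec:res}

\subsection{Proof of Theorem \ref{thm:res}}
At a resonance we have $\|V\|\,\|G(\lambda)\|\ge1$. Parts (b), (c) and (d) follow from \eqref{eq:Gb}, \eqref{eq:Gc} and \eqref{eq:Gd} by taking logarithms. In case (a), with $\beta=(\Im\lambda)_-$, estimate \eqref{eq:Ga} gives
$$
2\,\dG\,\beta\ge\log|\lambda|+\log\la\beta\ra-C\,.
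$$
For large $|\lambda|$ this forces $\beta\ge c\log|\lambda|$. Inserting that on the right proves (a). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We place two pieces at the ends of the diameter, both tangent to it, with perpendicular tangent planes. Write $y=(y_1,y_2,y_3,y'')$ with $y''\in\R^{d-3}$. Let $b=0$ for the flat example and $b=1$ for the convex one. Put
$$
\Sigma_1=\bigl\{y\,:\,y_2=b\,(y_1^2+y_3^2+|y''|^2),\ \ |(y_3,y'')|\le y_1\le\tfrac1{10}\bigr\}\,.
$$
Let $\iota(y)=(1-y_1,y_3,y_2,y'')$, $\Sigma_2=\iota\Sigma_1$, and $\Gamma=\Sigma_1\cup\Sigma_2$. For $y\in\Sigma_1$, $x\in\Sigma_2$ and $s=y_1+1-x_1\in[0,\frac15]$, we have $|x-y|^2\le(1-s)^2+2s^2\le1-s$. Each piece has diameter less than $\frac12$. Thus $\dG=1$, and the diameter is attained only by the two tips $0$ and $\iota(0)$.

For large $\mu$ let $\ell=1/\log\mu$ if $b=0$, and $\ell=\mu^{-1/3}$ if $b=1$. Put
$$
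\beta=\tfrac12\log(\mu/\ell)\,,\qquad\lambda=\mu-i\beta\,,\qquad G=G(\lambda)\,.
$$
These $\lambda$ trace out the curves in the theorem. By Theorem \ref{thm:G}, $\|G\|$ stays bounded as $\mu\to\infty$. By the same theorem, the compression of $G$ to any fixed compact subset of $\Gamma$ of diameter less than $1$ tends to $0$ in norm. Functions vanishing near the tips are dense in $L^2(\Gamma)$, so
\begin{equation}\label{eq:strong}
G^*\to0\quad\text{strongly as }\mu\to\infty\,.
\end{equation}

\smallskip
\noindent\emph{Step 1: test functions.}
Let $w=(\mu\ell)^{-1/2}\le\ell$. For a small constant $\delta$, define $E\subset\Sigma_1$ by
$$
2\delta\ell\le y_1\le3\delta\ell\,,\qquad|y_3|\le\delta w\,,\qquad|y''|\le\delta\mu^{-\frac12}\,.
$$
For $y\in E$ and $x\in\iota E$, the coordinates $y_2$ and $x_3$ are $O(b\,\delta^2\ell^2)$. Each of $\ell w^2$, $w^4$, $bw\ell^2$ and $b\ell^4$ is at most $1/\mu$, and $\beta\ell\le1$. Taylor expansion therefore gives
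$$
\mu|x-y|=\Phi_2(x)-\Phi_1(y)+O(\delta)\,,\qquad\beta|x-y|=\beta+O(\delta)\,,
$$
where $\Phi_1(y)=\mu(y_1-\frac12y_3^2)$ and $\Phi_2(x)=\mu(x_1+\frac12x_2^2)$. Define unit vectors
$$
f=|E|^{-\frac12}\,e^{i\Phi_1}\mathbf 1_E\,,\qquad g=|E|^{-\frac12}\,e^{i\Phi_2}\mathbf 1_{\iota E}\,.
$$
Both tend weakly to $0$, and $\la Gf,f\ra$ and $\la Gg,g\ra$ tend to $0$. Let $Z=c_d\,\mu^{(d-3)/2}e^\beta|E|$. For fixed $\delta$, $|Z|$ is comparable to $e^\beta\ell w=1$. By \eqref{eq:asymp},
$$
\la Gf,g\ra=Z\bigl(1+O(\delta)+o(1)\bigr)\,,\qquad\la Gg,f\ra=Z\bigl(O(\delta)+o(1)\bigr)\,.
$$
For the second formula we used that the mean of $e^{-2i\Phi_1}$ over $E$ tends to $0$, because $\mu\ell\to\infty$. Fix $\delta$ so that, for large $\mu$,
\begin{equation}\label{eq:fg}
|\la Gf,g\ra|\ge c>0\,,\qquad|\la Gg,f\ra|\le\tfrac12\,|\la Gf,g\ra|\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: creating one resonance.}
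Let $V'$ be self-adjoint of finite rank, and let $P$ be the orthogonal projection onto its kernel. By \eqref{eq:strong} we have $\|V'G\|\to0$, so $\widetilde G=G(I+V'G)^{-1}$ satisfies $\|\widetilde G-G\|\to0$. With $u_\theta=P(f+e^{i\theta}g)$ we have, uniformly in $\theta$,
$$
\|u_\theta\|^2=2+o(1)\,,\qquad\la\widetilde Gu_\theta,u_\theta\ra=e^{-i\theta}\la Gf,g\ra+e^{i\theta}\la Gg,f\ra+o(1)\,.
$$
By \eqref{eq:fg}, for large $\mu$ this closed curve winds around the origin at distance at least $c/3$. It therefore meets the negative real axis. Normalizing the corresponding $u_\theta$, we obtain a unit vector $u\in\ker V'$ with
$$
\la\widetilde Gu,u\ra=-1/v\,,\qquad0<v\le7/c\,.
$$
Moreover $u$ tends weakly to $0$ as $\mu\to\infty$. If $V''=V'+v\la\,\cdot\,,u\ra u$, then $I+V''G$ annihilates $(I+V'G)^{-1}u$. So $\lambda$ is a resonance for $V''$.

\smallskip
\noindent\emph{Step 3: iteration.}
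Starting from $V_0=0$, we use Step 2 repeatedly to define $V_k=V_{k-1}+v_k\la\,\cdot\,,u_k\ra u_k$, with a resonance $z_k=\mu_k-i\beta_k$. Let $D_k$ be a closed disc about $z_k$, of radius at most $1$, whose boundary contains no resonance for $V_k$. Put
$$
N_k=\max_{z\in\partial D_k}\|(I+V_kG(z))^{-1}\|\,.
$$
The operators $G(z)$, $z\in D_j$, are compact and depend continuously on $z$. By the weak convergence in Step 2, we can choose $\mu_k\ge k$ so large that
$$
v_k\sup_{z\in D_j}\|G(z)^*u_k\|\le2^{-k}(4N_j)^{-1}\qquad\text{for all }j<k\,.
$$
The $u_k$ are orthonormal, so $V=\sum_kv_k\la\,\cdot\,,u_k\ra u_k$ is bounded and nonnegative. On $D_j$ we have $\|(V-V_j)G(z)\|\le(4N_j)^{-1}$, and hence $\|(I+VG(z))^{-1}\|\le2N_j$ on $\partial D_j$.

If $D_j$ contained no resonance for $V$, the maximum principle would give the same bound at $z_j$. Then $I+V_jG(z_j)$ would be invertible, which it is not. So every $D_j$ contains a resonance for $V$. \qed

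\section{A Counterexample for Lipschitz Graphs}\label{sec:lip}

We now prove Theorem \ref{thm:lip}. We use the classical fact that the phases of a lacunary sum can be aligned by a choice of point. Well separated frequency scales also produce the logarithmic loss in Cairo's counterexample to the Mizohata--Takeuchi conjecture \cite{Cairo}. Our task is to fit a large part of the set where the phases align into one Lipschitz graph.

For $\lambda>0$, the imaginary part of the resolvent gives
\begin{equation}\label{eq:ImG}
\|G(\lambda)\|\,\|f\|^2\ge\Im\la G(\lambda)f,f\ra=\frac{\pi}{2\lambda\,(2\pi)^d}\int_{|\xi|=\lambda}\bigl|\widehat{f\delta_\Gamma}(\xi)\bigr|^2\,dS(\xi)\,.
\end{equation}
Let $\delta>0$ be small, depending only on $d$, and let $B=4\pi/\delta$. For large $\lambda$ let $N$ be the largest integer with $B^{(d-2)N}\le\lambda^{1/10}$, so that $N$ is comparable to $\log\lambda$. For $2\le j\le d-1$ and $1\le k\le N$ put
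$$
\xi_{jk}=\lambda^{\frac12}B^{(j-2)N+k}\le\lambda^{\frac35}\,,\qquad\theta_{jk}(x)=x_j\,\xi_{jk}-x_d\,\frac{\xi_{jk}^2}{2\lambda}\,.
$$
Let $\Omega$ be the part of the hemisphere $\{|\xi|=\lambda,\ \xi_d>0\}$ where
$$
|\xi_1|\le\delta\lambda^{\frac12}\,,\qquad\min_k|\xi_j-\xi_{jk}|\le\lambda^{\frac14}\quad(2\le j\le d-1)\,.
$$
Its area is at least $c\,N^{d-2}\lambda^{\frac12+\frac{d-2}4}$. Let $X$ be the box
$$
|x_1|\le\lambda^{-\frac12}\,,\qquad0\le x_j\le\delta\lambda^{-\frac14}\quad(2\le j\le d-1)\,,\qquad0\le x_d\le1\,.
$$
Write $\xi=(\xi',\xi_d)$. On $\Omega$ we have $\xi_d=\lambda-|\xi'|^2/2\lambda+O(\lambda^{-3/5})$. So for $x\in X$ and $\xi\in\Omega$,
\begin{equation}\label{eq:phase}
x\cdot\xi=\lambda x_d+\sum_{j=2}^{d-1}\theta_{jk_j}(x)+O(\delta)+o(1)\,,
\end{equation}
where $\xi_{jk_j}$ is the frequency nearest to $\xi_j$.

Put $h_j=\delta\lambda^{-1/2}B^{-(j-1)N}$ for $1\le j\le d-1$. For fixed $x_d$, any $x_j$-interval of length $4\pi/\xi_{jk}$ contains an interval of length $\delta/\xi_{jk}=4\pi/(B\xi_{jk})$ on which $\theta_{jk}$ is within $\delta$ of $2\pi\mathbb Z$. We apply this successively for $k=1,\dots,N$, passing from length $h_{j-1}$ to length $h_j$. Changing $x_d$ by at most $h_1$ changes each $\theta_{jk}$ by $O(\lambda^{-3/10})$. It follows that every axis-parallel cube of side $h_{j-1}$ contains a slab of thickness $h_j$, normal to the $x_j$-axis, on which $\theta_{j1},\dots,\theta_{jN}$ all lie within $2\delta$ of $2\pi\mathbb Z$.

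We now define $d-1$ generations of closed axis-parallel cubes. The first consists of the cubes of side $h_1$ in $X$ whose centers lie on a grid of spacing $(2d+1)h_1$ in $\{x_1=0\}$. In each cube of generation $j-1$ we select a slab as above. The cubes of generation $j$ are the cubes of side $h_j$ in these slabs whose centers lie on a grid of spacing $(2d+1)h_j$ in the middle plane of the slab. Each cube of generation $j-1$ contains at least $c\,(h_{j-1}/h_j)^{d-1}$ of them. Let $\Gamma_\lambda$ consist of one face of each cube of the last generation. Its area satisfies $|\Gamma_\lambda|\ge c\,\lambda^{-(d-2)/4}$.

Take $f=e^{i\lambda x_d}\mathbf 1_{\Gamma_\lambda}$. If $\delta$ is small, \eqref{eq:phase} gives $|\widehat{f\delta_\Gamma}|\ge\frac12|\Gamma_\lambda|$ on $\Omega$. By \eqref{eq:ImG}, any $\Gamma$ that contains a translate of $\Gamma_\lambda$ therefore satisfies
\begin{equation}\label{eq:liplower}
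\|G(\lambda)\|\ge c\,\lambda^{-1}\,|\Omega|\,|\Gamma_\lambda|\ge c\,\lambda^{-\frac12}(\log\lambda)^{d-2}\,.
\end{equation}

It remains to place infinitely many of these sets in one graph. Let $\lambda_m=2^{8m}$, translate $\Gamma_{\lambda_m}$ by $2^{-m}$ in the $x_2$ direction, and let $S$ be the union of these translates over all large $m$. We claim that every difference $z$ of two points of $S$ satisfies
\begin{equation}\label{eq:cone}
\min_j|z_j|\le\frac{|z|}{2d}\,.
\end{equation}
If the points lie on the same face, one coordinate of $z$ vanishes. If they lie on different faces with the same $m$, let $j$ be the first generation in which they belong to different cubes. Then $|z_j|\le h_j$ and $|z|\ge2d\,h_j$. If they have indices $m<m'$, then $|z_1|\le2^{1-4m}$ and $|z_2|\ge2^{-m-2}$. This proves \eqref{eq:cone}.

Let $e=d^{-1/2}(1,\dots,1)$. By \eqref{eq:cone}, the directions of the chords of $S$ stay at distance at least $1/(2\sqrt d)$ from $\pm e$. So $S$ is the graph of a Lipschitz function on a bounded subset of $e^\perp$. Extend this function to a Lipschitz function on a closed ball, and let $\Gamma$ be its graph. Then \eqref{eq:liplower} holds at $\lambda=\lambda_m$ for all large $m$, which proves Theorem \ref{thm:lip}. \qed

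\begin{thebibliography}{99}

\bibitem{Blair} M. Blair, $L^q$ bounds on restrictions of spectral clusters to submanifolds for low regularity metrics. Anal. PDE {\bf 6} (2013), 1263--1288.

\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds. Duke Math. J. {\bf 138} (2007), 445--486.

\bibitem{Cairo} H. Cairo, A counterexample to the Mizohata--Takeuchi conjecture. arXiv:2502.06137.

\bibitem{DZ} X. Du and R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions. Ann. of Math. (2) {\bf 189} (2019), 837--861.

\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials. Comm. Math. Phys. {\bf 61} (1978), 285--291.

\bibitem{Galk} J. Galkowski, Distribution of resonances in scattering by thin barriers. Mem. Amer. Math. Soc. {\bf 259} (2019), no. 1248. arXiv:1404.3709.

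\bibitem{GMS} J. Galkowski, P. Marchand, and E. A. Spence, High-frequency estimates on boundary integral operators for the Helmholtz exterior Neumann problem. arXiv:2109.06017.

\bibitem{GS} J. Galkowski and H. Smith, Restriction bounds for the free resolvent and resonances in lossy scattering. Int. Math. Res. Not. (2015), no. 16, 7473--7509. Numbering refers to the January 2014 version of arXiv:1401.6243.

\bibitem{GSp} J. Galkowski and E. A. Spence, Wavenumber-explicit regularity estimates on the acoustic single- and double-layer operators. Integral Equations Operator Theory {\bf 91} (2019), Paper No. 6.

\bibitem{HT} X. Han and M. Tacy, Sharp norm estimates of layer potentials and operators at high frequency. With an appendix by J. Galkowski. J. Funct. Anal. {\bf 269} (2015), 2890--2926.

\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators. Math. Ann. {\bf 162} (1966), 258--279.

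\bibitem{Tat} D. Tataru, On the regularity of boundary traces for the wave equation. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 26} (1998), 185--206.

\end{thebibliography}

\end{document}
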